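\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Decompositions into complementary qubits]{Complete decompositions of matrix algebras into complementary qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$, the algebra of complex matrices of order $2^n$ is decomposed into $(4^n-1)/3$ pairwise complementary copies of the $2\times2$ matrices. This disproves a conjecture of Ohno, Petz and Sz\'ant\'o. Complete decompositions are also obtained in order $2^nm$, for every $m$ not divisible by 3 and all large $n$.
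\end{abstract}
\maketitle

\section{Introduction}

Two unital $*$-subalgebras of the matrix algebra $M_N$ are complementary, or quasi-orthogonal, if their traceless parts are orthogonal \cite{Popa}. For maximal abelian subalgebras this is the notion of mutually unbiased bases, and complete decompositions of $M_N$ into such subalgebras are known only when $N$ is a prime power \cite{WF,KT}. The corresponding problem for subalgebras isomorphic to $M_2$ arose in state tomography, where a system is to be reconstructed from reductions to a single qubit \cite{PHSS}. Counting dimensions allows at most $(N^2-1)/3$ of them. Petz and Kahn \cite{PK} showed that for $N=4$ the maximum is 4 rather than 5. Ohno, Petz and Sz\'ant\'o \cite{OPS} constructed $(4^n-1)/3-1$ for $N=2^n$, and conjectured that this number is the maximum for all $n\ge2$. In contrast, Ohno \cite{Ohno} decomposed $M_{q^n}$ completely into copies of $M_q$ for every odd prime power $q$. Further obstructions to decompositions were found by Weiner \cite{Weiner}, but the qubit conjecture appears to have remained open.

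Below, the conjecture is shown to fail for every $n\ge3$, so that the maximum is determined for all powers of two. Complete decompositions are then constructed outside the prime powers. The evident necessary conditions, that $N$ be even and not divisible by 3, turn out to be sufficient once $N$ contains a high enough power of two, depending on its odd part.

The method resembles Karlsson's description of the $H_2$-reducible Hadamard matrices of order 6 \cite{Karlsson}. There, the unitarity constraints are solved first, by $2\times2$ blocks built from
\begin{equation}\label{eq:K}
-\tfrac12\pm i\tfrac{\sqrt3}{2}\Lambda ,\qquad \Lambda^\dagger=\Lambda,\quad\Lambda^2=1,
\end{equation}
and what is left is a cycle of pairwise relations that closes. Here the same blocks solve the anticommutation constraints, and the orthogonality constraints become pairwise relations between the matrices $\Lambda$.

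\section{Preliminaries}

The inner product on $M_d$ is $\langle A,B\rangle=\tr(A^\dagger B)/d$. Let $\cH_d$ be the real space of self-adjoint matrices, $\cS_d$ its traceless part, $\cD_d$ its diagonal part, and $\cD_d^0=\cD_d\cap\cS_d$. Spans and tensor products of such spaces are real, and $\oplus$ is an orthogonal sum. The Pauli matrices are $\sigma_1=X$, $\sigma_2=Y$, $\sigma_3=Z$, and words such as $XI$ and $ZY$ stand for $X\otimes1$ and $Z\otimes Y$.

\begin{defn}
A \emph{triad} is the span of three pairwise anticommuting self-adjoint unitaries whose product is $\pm i$. A subspace of $\cS_d$ \emph{splits} if it is an orthogonal sum of triads.
\end{defn}

The triads are exactly the traceless self-adjoint parts of the unital $*$-subalgebras isomorphic to $M_2$. Let $\nu(N)$ be the largest number of mutually orthogonal triads in $\cS_N$. Then $\nu(N)\le(N^2-1)/3$, with equality if and only if $\cS_N$ splits, and this requires $2\mid N$ and $3\nmid N$. The earlier results read as follows.

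\begin{thm}[\cite{PK,OPS}]\label{thm:old}
$\nu(4)=4$, and $\nu(2^n)\ge(4^n-1)/3-1$ for $n\ge2$.
\end{thm}

In order 4, the space $\cO_4\subset\cS_4$ of matrices with zero diagonal splits into the triads spanned by
\begin{equation}\label{eq:O4}
\{XI,ZX,YX\},\ \{YI,ZY,XY\},\ \{XZ,IY,XX\},\ \{YZ,IX,YY\}.
\end{equation}

Splittings pass to tensor products in the following way.

\begin{lem}\label{lem:tensor}
Let $V\subset\cS_d$ and $W\subset\cH_e$. If $V$ and $\cS_2\otimes W$ split, so does $V\otimes W$.
\end{lem}
\begin{proof}
Each triad $Q$ of $V$ is the image of $\cS_2$ under a unital $*$-embedding $\iota:M_2\to M_d$. The isometric embedding $\iota\otimes\mathrm{id}$ carries a splitting of $\cS_2\otimes W$ to one of $Q\otimes W$. Orthogonal triads $Q$ give orthogonal spaces $Q\otimes W$.
\end{proof}

Let $q=2^r$, $r\ge2$, and let $\Tr:\F_q\to\{0,1\}$ be the absolute trace. For $(x,y)\in\F_q^2$ define an operator on $\mathbb C^{\F_q}$ by
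\[
P(x,y)|u\rangle=i^{\Tr(xy)}(-1)^{\Tr(yu)}|u+x\rangle .
\]
These Pauli operators form an orthonormal basis of $\cH_q$ consisting of unitaries, and $P(w)P(w')$ is a multiple of $P(w+w')$. The operators $P(x,y)$ and $P(x',y')$ commute if $\Tr(xy'+x'y)=0$, and anticommute otherwise. Hence, for each of the $q+1$ lines $\ell$ through the origin of $\F_q^2$, the space $\cC_\ell=\spn\{P(w):w\in\ell\}$ is unitarily equivalent to $\cD_q$. Its traceless part is denoted $\cC_\ell^0$.

\begin{lem}\label{lem:pauli}
Let $x_1,x_2,x_3\in\F_q$ be nonzero, with sum zero. The spaces
\[
Q_w=\spn\{\sigma_k\otimes P(x_kw):k=1,2,3\},\qquad w\in\F_q^2,
\]
are mutually orthogonal triads. In particular, $\cS_2\otimes\cH_q$, each $\cS_2\otimes\cC_\ell^0$, and $\cS_2\otimes\cO_4$ split.
\end{lem}
\begin{proof}
The three operators $P(x_kw)$ commute and have product $\pm1$, so $Q_w$ is a triad. Each map $w\mapsto x_kw$ permutes the nonzero points of every line, which gives the orthogonality and the first two splittings. For $q=4$, the space $\cO_4$ is the sum of the four $\cC_\ell^0$ other than $\cD_4^0$.
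\end{proof}

\section{The anticommutation constraints}

Two ways of forming triads from $2\times2$ blocks will be needed. In both, the defining relations of a triad hold whatever the choice of the matrices $\Lambda$.

For the first, let $q_1,\dots,q_4\in SU(2)$ be such that $\tr(q_xq_y^\dagger)=1$ for $x\ne y$. Then
\begin{equation}\label{eq:blocks}
q_xq_y^\dagger=\tfrac12(1+iT_{xy}),\qquad T_{xy}=-T_{yx}=\sqrt3\,\Lambda_{xy},
\end{equation}
where $\Lambda_{xy}$ is a traceless self-adjoint unitary. Up to a sign these are the blocks (\ref{eq:K}). Put $h_{xy}=1+T_{xy}$, so that $\langle h_{xy},h_{xy}\rangle=4$.

\begin{prop}\label{pro:block}
The following three elements of $\cS_4\otimes\cH_2$ span a triad:
\begin{align*}
4\tau_1&=XI\otimes h_{24}+XZ\otimes h_{42}+YI\otimes h_{31}-YZ\otimes h_{13},\\
4\tau_2&=IX\otimes h_{43}+ZX\otimes h_{34}-IY\otimes h_{12}+ZY\otimes h_{21},\\
4\tau_3&=-XX\otimes h_{32}+YY\otimes h_{23}-XY\otimes h_{41}+YX\otimes h_{14}.
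\end{align*}
\end{prop}
\begin{proof}
Order the basis of $\mathbb C^4$ as $00,01,10,11$, and let $U$ be the block diagonal unitary $\diag(q_1,q_2,q_3,iq_4)$. Conjugate the first triad of (\ref{eq:O4}), tensored with 1, by $U$. The nonzero blocks above the diagonal are then
\[
\begin{array}{lll}
XI:\quad&(00,10):\ \tfrac12(1+iT_{13}),\quad&(01,11):\ \tfrac12(T_{24}-i),\\[2pt]
ZX:&(00,01):\ \tfrac12(1+iT_{12}),&(10,11):\ \tfrac12(-T_{34}+i),\\[2pt]
YX:&(00,11):\ -\tfrac12(1+iT_{14}),&(01,10):\ \tfrac12(T_{23}-i).
\end{array}
\]
Substituting $|0\rangle\langle1|=(X+iY)/2$, $|0\rangle\langle0|=(1+Z)/2$ and $|1\rangle\langle1|=(1-Z)/2$, and adding the adjoint blocks, gives $\tau_1$, $\tau_2$ and $\tau_3$.
\end{proof}

\begin{cor}\label{cor:twelve}
The span $V(q_1,\dots,q_4)$ of the twelve terms $a\otimes h_{xy}$ in Proposition \ref{pro:block} splits.
\end{cor}
\begin{proof}
The twelve terms are orthogonal and have equal norms. Conjugate the triad by $b\otimes1$ for $b=II,XI,IX,XX$. The four terms of each $\tau_k$ are thereby multiplied by the four rows of a real Hadamard matrix of order 4. The four resulting triads are therefore orthogonal, and they fill the span.
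\end{proof}

The second construction has a parallel in what (\ref{eq:K}) does in \cite{Karlsson}. On one eigenspace of $\Lambda$ the $3\times3$ array of blocks reduces to the Fourier matrix of order 3, and on the other it reduces to the same matrix with two columns interchanged. The same interchange can be applied to a $3\times3$ array of Pauli operators, similar to the square of Mermin and Peres \cite{Mermin} but with anticommuting rows and columns.

\begin{prop}\label{pro:twist}
The space $\cS_2\otimes\cD_4^0\otimes\cD_2$ splits into six triads.
\end{prop}
\begin{proof}
Let $\chi_1,\chi_2,\chi_3$ be $ZI,IZ,ZZ$, read all indices modulo 3, and set
\[
G_{uv}=\sigma_{u+v}\otimes\chi_{u-v}.
\]
These nine matrices form an orthonormal basis of $\cS_2\otimes\cD_4^0$. In each row and each column they anticommute, and their product in the order $0,1,2$ is $i$. With $\Lambda=Z$ and $E_\pm=(1\pm\Lambda)/2$, define
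\[
R_{uv}=G_{uv}\otimes E_+-G_{u,-v}\otimes E_-,\qquad
C_{uv}=G_{uv}\otimes E_++G_{u,-v}\otimes E_- .
\]
These eighteen self-adjoint unitaries form an orthonormal basis of the space in question. They still anticommute along the rows of $R$ and along the columns of $C$. A column of $C$ has product $i$ on both eigenspaces of $\Lambda$. A row of $R$ has product $i$ on the range of $E_+$, and $(-1)^3G_{u0}G_{u2}G_{u1}=i$ on the range of $E_-$. The three rows of $R$ and the three columns of $C$ are thus triads.
\end{proof}

\begin{cor}\label{cor:swap}
Let $s\in\cD_8^0$ be unitary, and let $k\in\{1,2,3\}$. The space obtained from $\cS_2\otimes\cD_8^0$ by taking the orthogonal complement of $\sigma_k\otimes s$ and adjoining $\sigma_k\otimes1$ splits.
\end{cor}
\begin{proof}
Reorder the basis so that $\cD_8=\cD_4\otimes\cD_2$ and $s=1\otimes Z$. The space is then the sum of $\cS_2\otimes\cD_4^0\otimes\cD_2$ and the triad spanned by $\sigma_k\otimes1$, $\sigma_{k+1}\otimes s$ and $\sigma_{k+2}\otimes s$.
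\end{proof}

\section{The orthogonality constraints}

Five spaces of the form given in Corollary \ref{cor:twelve} have the total dimension of $\cS_4\otimes\cH_2$. For them to be orthogonal, the matrices $h_{xy}$ that accompany the same Pauli word must be orthogonal. This amounts to the relation $\langle\Lambda,\Lambda'\rangle=-1/3$ between pairs of the matrices $\Lambda$. All these relations can be met at once.

The real span of $SU(2)$ is a Euclidean space of dimension four, with $SU(2)$ as its unit sphere. In this space choose the vertices $v_j$, $j\in\mathbb Z_5$, of a regular simplex with unit edges. Two edges at a common vertex have inner product $1/2$. For distinct $x,y,j$, a traceless self-adjoint $T_{xyj}$ is therefore defined by
\begin{equation}\label{eq:simplex}
(v_x-v_j)(v_y-v_j)^\dagger=\tfrac12(1+iT_{xyj}).
\end{equation}

\begin{lem}\label{lem:simplex}
$T_{xyj}$ is unchanged by cyclic permutations of its indices. If two oriented triangles with different vertex sets traverse a common edge in opposite directions, the corresponding matrices $1+T$ are orthogonal.
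\end{lem}
\begin{proof}
Put $B(p,p')=p\,p'^\dagger-p'p^\dagger$, which is real bilinear and alternating. Subtracting from (\ref{eq:simplex}) its adjoint gives
\[
iT_{xyj}=B(v_x,v_y)+B(v_y,v_j)+B(v_j,v_x),
\]
and this proves the first statement. The two triangles may now be written $xyj$ and $yzj$. Since $v_y-v_j$ is unitary,
\[
\tfrac14(1+iT_{xyj})(1+iT_{yzj})=\tfrac12(1+iT_{xzj}).
\]
Taking traces gives $\langle T_{xyj},T_{yzj}\rangle=-1$, so that $\langle1+T_{xyj},1+T_{yzj}\rangle=0$.
\end{proof}

\begin{prop}\label{pro:eight}
The space $\cS_8$ splits into 21 triads.
\end{prop}
\begin{proof}
Arrange the fifteen Pauli words of $\cS_4$ in an array $a_{\rho m}$, with $\rho=1,2,3$ and $m\in\mathbb Z_5$. Beside each word with $m\neq0$ is written the pair $xy$ that accompanies it in Proposition \ref{pro:block}:
\begin{equation}\label{eq:array}
\begin{array}{c|ccccc}
 &m=0&m=1&m=2&m=3&m=4\\\hline
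\rho=1&ZZ&ZX\ (34)&YI\ (31)&XI\ (24)&ZY\ (21)\\
\rho=2&ZI&YY\ (23)&IX\ (43)&IY\ (12)&XX\ (32)\\
\rho=3&IZ&XZ\ (42)&YX\ (14)&XY\ (41)&YZ\ (13)
\end{array}
\end{equation}
There is a $*$-automorphism $\varphi$ of $M_4$ with $\varphi(a_{\rho m})=\pm a_{\rho,m+1}$ (see Appendix 2). For $j\in\{0,\dots,4\}$ take $q_x=v_{x+j}-v_j$, $x=1,\dots,4$, and let
\[
V_j=(\varphi^j\otimes\mathrm{id})\,V(q_1,\dots,q_4).
\]
By Corollary \ref{cor:twelve}, $V_j$ splits. It is spanned by the twelve matrices
\[
a_{\rho,m+j}\otimes(1+T_{x+j,\,y+j,\,j}),\qquad m\ne0,
\]
with $xy$ read from position $(\rho,m)$ of (\ref{eq:array}).

Matrices with different first factors are orthogonal. A given word $a_{\rho c}$ occurs in the four spaces $V_j$ with $j=c-m$, $m=1,\dots,4$. Its triangles are the translates by $c$ of $(x-m,y-m,-m)$, and the latter are
\[
\begin{array}{ll}
\rho=1:\quad&234,\ 143,\ 412,\ 321,\\
\rho=2:&124,\ 213,\ 342,\ 431,\\
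\rho=3:&314,\ 423,\ 132,\ 241.
\end{array}
\]
Up to cyclic permutations, each line consists of $234$, $143$, $124$ and $132$. These are the coherently oriented faces of a tetrahedron, so any two traverse their common edge in opposite directions. By Lemma \ref{lem:simplex}, the four second factors are orthogonal.

The five spaces $V_j$ are thus mutually orthogonal, and their sum is the 60-dimensional space $\cS_4\otimes\cH_2$. Its complement in $\cS_8$ is the triad $1\otimes\cS_2$.
\end{proof}

\begin{rem*}
The arrangement (\ref{eq:array}) was suggested by the eight-dimensional projective representations of $PSL(3,4)$ \cite{Atlas}. That group acts on the 21 points of the projective plane of order 4, and has irreducible characters of degree $63=21\cdot3$. These facts are classical. They are not used in the proof.
\end{rem*}

In other orders it will be necessary to deal with commuting matrices that are left over.

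\begin{defn}
A \emph{sign triple} consists of three commuting, traceless, mutually orthogonal self-adjoint unitaries whose product is either 1 (first kind) or traceless (second kind).
\end{defn}

A sign triple of the first kind has four joint eigenspaces of equal dimension, and one of the second kind has eight. Two sign triples of the same kind in $M_d$ are therefore unitarily equivalent.

\begin{prop}\label{pro:absorb}
If $L\subset\cS_8$ is the span of a sign triple, then $(\cS_2\otimes\cH_8)\oplus(1\otimes L)$ splits.
\end{prop}
\begin{proof}
Let $\alpha\in\F_8$ satisfy $\alpha^3=\alpha+1$. The elements of trace one are $1,\alpha^3,\alpha^5,\alpha^6$. In Lemma \ref{lem:pauli} take $(x_1,x_2,x_3)=(\alpha,\alpha^2,\alpha^4)$. Put $y_k=x_k^2$ for the first kind and $y_k=x_k^{-1}$ for the second. The sum of the $y_k$ is 0 and 1, respectively, so it may be assumed that $L$ is spanned by the operators $P(0,y_k)$.

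In both cases $\Tr(x_ky_k)=1$, and the slopes $y_k/x_k$ are distinct and nonzero. Let $\ell_k$ be the line through $(x_k,y_k)$, let $\ell_0$ be the line $y=0$, and write $s_k=P(x_k,y_k)$. The following pieces are used.
\begin{enumerate}
\item For $k=1,2,3$, the triad spanned by $1\otimes P(0,y_k)$, $\sigma_k\otimes P(x_k,0)$ and $\sigma_k\otimes s_k$.
\item The triads $Q_{(t,0)}$ with $t\ne0,1$. They fill $\cS_2\otimes\cC^0_{\ell_0}$, apart from the three matrices $\sigma_k\otimes P(x_k,0)$.
\item For $k=1,2,3$, the space $\cS_2\otimes\cC^0_{\ell_k}$ with $\sigma_k\otimes s_k$ replaced by $\sigma_k\otimes1$. It splits by Corollary \ref{cor:swap}.
\item The spaces $\cS_2\otimes\cC_\ell^0$ of the five other lines, which split by Lemma \ref{lem:pauli}.
\end{enumerate}
Each of the 195 orthonormal matrices $\sigma_k\otimes P(w)$ and $1\otimes P(0,y_k)$ lies in exactly one piece, and each piece is spanned by those it contains.
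\end{proof}

\section{The complete decompositions}

For powers of two, only an induction remains.

\begin{cor}\label{cor:powers}
The space $\cS_{2^n}$ splits for all $n\ge3$.
\end{cor}
\begin{proof}
Start from Proposition \ref{pro:eight}, and apply Lemma \ref{lem:pauli} to
\[
\cS_{2q}=(\cS_2\otimes\cH_q)\oplus(1\otimes\cS_q).\qedhere
\]
\end{proof}

For other orders, two substitutes for the finite field are required. The first is a theorem of Hanani, Ray-Chaudhuri and Wilson \cite{HRW}. If $e\equiv4\pmod{12}$, there is a collection of partitions of $\{1,\dots,e\}$ into 4-element sets, such that each pair of points lies in exactly one set of exactly one partition.

The second concerns sign matrices. Call $g$ \emph{admissible} if there are three real Hadamard matrices of order $g$ whose entrywise product has all entries equal to 1. Multiplying the columns of each matrix by its first row preserves this property, so the first rows may be taken to consist of ones. If $f_1,f_2,f_3$ are corresponding rows, the matrices $\sigma_k\otimes\diag(f_k)$ span a triad, and different rows give orthogonal triads. Hence
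\begin{equation}\label{eq:adm}
\cS_2\otimes\cD_g\ \text{ and }\ \cS_2\otimes\cD_g^0\ \text{ split when $g$ is admissible.}
\end{equation}

\begin{lem}\label{lem:design}
Let $g\equiv1\pmod3$ be admissible, and let $e=4g$. Then $\cS_2\otimes\cS_e$ splits. Moreover, $\cS_e$ is the orthogonal sum of a space that splits and of the spans of $(e-1)/3$ sign triples.
\end{lem}
\begin{proof}
Since $e\equiv4\pmod{12}$, the partitions above exist. For each of them, consider the self-adjoint matrices with zero diagonal that are supported on pairs within its sets. After a reordering of the basis they form the space $\cO_4\otimes\cD_g$. Thus $\cS_e$ is the orthogonal sum of $\cD_e^0$ and of such spaces.

By (\ref{eq:O4}), (\ref{eq:adm}) and Lemmas \ref{lem:tensor} and \ref{lem:pauli}, both $\cO_4\otimes\cD_g$ and $\cS_2\otimes\cO_4\otimes\cD_g$ split. For the same reasons, so does
\[
\cS_2\otimes\cD_e^0=(\cS_2\otimes\cD_4^0\otimes\cD_g)\oplus(\cS_2\otimes1\otimes\cD_g^0).
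\]

It remains to divide $\cD_e^0$ into sign triples. The matrices $P(0,u)\otimes1$ with $0\neq u\in\F_4$ form one of the first kind. Take a real Hadamard matrix of order $g$ whose first row consists of ones. Regard the other $g-1$ rows as diagonal matrices, and group them in threes. With $\omega$ a generator of $\F_4^\times$, each group $f,f',f''$ gives the four triples
\[
P(0,u)\otimes f,\quad P(0,\omega u)\otimes f',\quad P(0,\omega^2u+1)\otimes f'',\qquad u\in\F_4 .
\]
Their product is the traceless matrix $P(0,1)\otimes ff'f''$, so they are of the second kind. All these matrices together form an orthonormal basis of $\cD_e^0$.
\end{proof}

\begin{prop}\label{pro:general}
Let $g\equiv1\pmod3$ be admissible, and let $K\ge8$ be a power of two with $K^2\ge4g$. Then $\cS_{32gK}$ splits.
\end{prop}
\begin{proof}
Put $e=4g$ and $d=8e$. By Lemma \ref{lem:design}, both $\cS_2\otimes\cS_e$ and $\cS_2\otimes\cH_e$ split. Lemma \ref{lem:tensor}, together with Lemma \ref{lem:pauli} and Proposition \ref{pro:eight}, then shows that
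\[
\cS_2\otimes\cH_8\otimes\cS_e,\qquad\cS_2\otimes\cH_d,\qquad\cS_8\otimes\cH_e
\]
all split. Since $\cS_d=(\cS_8\otimes\cH_e)\oplus(1\otimes\cS_e)$, it follows that $\cS_d$ is the orthogonal sum of a space that splits and of the spans $L_1,\dots,L_t$ of $t=(e-1)/3$ sign triples.

Each space $(\cS_2\otimes\cH_d)\oplus(1\otimes L_j)$ splits. Indeed, after a unitary conjugation of $M_d$, which preserves $\cH_d$, one has $L_j=L\otimes1$ with $L\subset\cS_8$ the span of a sign triple. The space is then the orthogonal sum of $\cS_2\otimes\cH_8\otimes\cS_e$ and of the space in Proposition \ref{pro:absorb}, tensored with 1.

Finally, write
\[
\cS_{Kd}=(\cS_K\otimes\cH_d)\oplus(1\otimes\cS_d).
\]
By Corollary \ref{cor:powers}, $\cS_K$ splits into $(K^2-1)/3\ge t$ triads $Q_j$. Embedding $M_2$ as in Lemma \ref{lem:tensor} shows that $(Q_j\otimes\cH_d)\oplus(1\otimes L_j)$ splits for $j\le t$, and that $Q_j\otimes\cH_d$ splits for $j>t$. These spaces and the split part of $1\otimes\cS_d$ are mutually orthogonal, and their sum is $\cS_{Kd}$.
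\end{proof}

The results can now be stated together.

\begin{thm}\label{thm:main}
\textup{(a)} The largest number of pairwise complementary subalgebras of $M_{2^n}$ isomorphic to $M_2$ is
\[
\nu(2^n)=\frac{4^n-1}{3}\qquad(n\ge1,\ n\ne2),
\]
while $\nu(4)=4$.

\textup{(b)} Let $m$ be odd. If $3\nmid m$, then for all sufficiently large $n$ the algebra $M_{2^nm}$ is spanned by $(4^nm^2-1)/3$ pairwise complementary subalgebras isomorphic to $M_2$. If $3\mid m$, no such spanning system exists for any $n$.
\end{thm}
\begin{proof}
Part (a) is trivial for $n=1$, is Theorem \ref{thm:old} for $n=2$, and is Corollary \ref{cor:powers} for $n\ge3$.

For (b), the case $3\mid m$ is excluded by dimension. Let $3\nmid m$. By a theorem of Seberry \cite{Seberry}, there is a real Hadamard matrix of order $h=2^tm$ for some $t$. Doubling the order if necessary, one may assume $h\equiv1\pmod3$. By Appendix 1, $g=4^hh$ is admissible, and $g\equiv1\pmod 3$. Proposition \ref{pro:general} then applies for every large power of two $K$.
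\end{proof}

\section{Special cases}

The lower bound in Theorem \ref{thm:old} is the best that can be reached with triads spanned by Pauli operators. Every Pauli operator is symmetric or antisymmetric, and the following observation applies.

\begin{prop}
If $4\mid N$, there is no splitting of $\cS_N$ in which every triad is invariant under transposition.
\end{prop}
\begin{proof}
Transposition reverses products, so it acts on an invariant triad as an orthogonal map of determinant $-1$. The number $(N^2-1)/3$ of triads is odd, and the determinant on $\cS_N$ would therefore be $-1$. But the antisymmetric matrices in $\cS_N$ form a space of even dimension $N(N-1)/2$, so this determinant is $+1$.
\end{proof}

Each of the two block constructions of Section 3 is enough on its own to get past this obstruction. The first does so in order 8. The second does so in order 16, without use of the simplex. By Lemma \ref{lem:pauli} and (\ref{eq:O4}),
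\[
\cS_8=(\cS_2\otimes\cH_4)\oplus(1\otimes\cO_4)\oplus(1\otimes\cD_4^0)
\]
consists of 20 triads and the span of one sign triple. Proposition \ref{pro:absorb} combines that span with $\cS_2\otimes\cH_8$ into 65 more, and all 85 triads of $\cS_{16}$ are obtained.

For a specific order that is not a prime power, start from a real Hadamard matrix of order 20. By Appendix 1, $g=400$ is admissible, and Proposition \ref{pro:general} applies for all $K\ge64$. Thus $M_N$ has a complete decomposition for $N=25\cdot2^n$, $n\ge15$.

\section{Summary and outlook}

The maximal number of complementary qubit subalgebras is now known for every power of two. The dimension bound is attained except in order 4. For three or more qubits, a state is therefore determined by $(4^n-1)/3$ single-qubit reductions with mutually orthogonal traceless parts, and fewer reductions cannot suffice.

Outside the powers of two, the necessary conditions have been shown to be sufficient only when the power of two in $N$ is large, and no attempt has been made to minimize it. The smallest orders left undecided are 10, 14 and 20. Decompositions into copies of $M_{2^k}$ with $k\ge2$, which would extend Ohno's theorem to all prime powers, are not covered by the present constructions.

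\section*{Appendix 1: Admissible orders}

A triple of Hadamard matrices as in Section 5 is the same thing as a generalized Hadamard matrix over $\mathbb Z_2\times\mathbb Z_2$, and many constructions of these are known \cite{deLauney}. Two short ones are included to keep the paper self-contained. Let $H$ be a real Hadamard matrix of order $h$.

\emph{The order $4^hh$.} Put $\psi(x)=(-1)^{\Tr x}$ on $\F_4$. Choose $t_a,s_b\in\F_4^h$ with $\psi(t_a\cdot s_b)=H_{ab}$. For instance, let the $t_a$ be the standard basis, and let the $a$th coordinate of $s_b$ be 0 or $\omega$ according as $H_{ab}$ is $1$ or $-1$. For $0\ne c\in\F_4$ define a matrix with rows $(a,x)$ and columns $(b,y)$, where $x,y\in\F_4^h$, by
\[
A_c\big((a,x),(b,y)\big)=\psi\big(c\,x\cdot y+c^2\,t_a\cdot y+c^2\,x\cdot s_b\big).
\]
The three values of $c$ sum to zero, as do their squares, so the entrywise product of the $A_c$ is 1. Since $c^3=1$, the entry also equals
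\[
H_{ab}\,\psi\big(c\,(x+ct_a)\cdot(y+cs_b)\big).
\]
Up to permutations of rows and columns, $A_c$ is thus the Kronecker product of $H$ with the Hadamard matrix $(\psi(c\,x\cdot y))$.

\emph{The order $h^2$.} With rows $(i,j)$ and columns $(k,l)$, take the three matrices with entries
\[
H_{ik}H_{jl},\qquad H_{ik}H_{il}H_{jk},\qquad H_{jl}H_{il}H_{jk}.
\]
Their entrywise product is 1, and the first is $H\otimes H$. The rows of the second are seen to be orthogonal by summing first over $l$ and then over $k$. For the third, sum in the opposite order.

\section*{Appendix 2: The automorphism $\varphi$}

The algebra $M_4$ is generated by the two anticommuting pairs $XI,ZI$ and $IX,IZ$, which commute with each other. The pairs $ZY,YY$ and $IY,XZ$ satisfy the same relations. Hence
\[
XI\mapsto ZY,\qquad ZI\mapsto YY,\qquad IX\mapsto IY,\qquad IZ\mapsto XZ
\]
defines a $*$-automorphism $\varphi$. Multiplying these images gives $\varphi(AB)$, up to a sign, as the entry in row $A$ and column $B$ of
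\[
\begin{array}{c|cccc}
 &I&X&Y&Z\\\hline
I&II&IY&XX&XZ\\
X&ZY&ZI&YZ&YX\\
Y&XI&XY&IX&IZ\\
Z&YY&YI&ZZ&ZX
\end{array}
\]
The three cycles of this permutation of the words other than $II$ are the rows of (\ref{eq:array}).

\end{document}
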